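\documentclass[pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\def\bra#1{{\langle#1|}}
\def\ket#1{{|#1\rangle}}
\def\tr{{\rm Tr}}
\def\Nm{N_{\rm max}}

\begin{document}

\title{Quantum cellular automata for the Dirac field with the smallest possible cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brun and Mlodinow obtained the two-dimensional Dirac field from a quantum cellular automaton (QCA) whose cells, on an $N\times N$ lattice, have $16^{N^2}$ levels. The smallest translation-invariant local encoding of the same fermions that we know of has eight. Here we find the minimum. If the multiparticle Dirac walk is to be reproduced exactly, with its on-site observables locally measurable, then five levels per cell are necessary and sufficient in two dimensions, and seventeen in three. In general, $m$ fermion modes per site require exactly $2^m+1$ levels. The QCA is translation invariant, contains the whole Fock space, and allows on-site interactions. The lower bound also gives a tight tradeoff between ancilla number and range for local fermion-to-qubit encodings. If empty space must be a product state, as in the original construction, no fixed cell suffices. Holding up to $n$ particles with on-site readout then takes $\binom{n+m}{m}$ levels on a large lattice, and we attain this bound as well.
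\end{abstract}

\maketitle

\section{Introduction}

How many states must a point of space have, if a lattice of such points is to carry electrons? Feynman expected that field theories could be imitated by arrays of small quantum systems, but he was unsure about fermions \cite{Feynman82}. An array of this kind, evolving in discrete time by a uniform local unitary rule, is a quantum cellular automaton (QCA). For a single particle the matter is well understood, since quantum walks reproduce the Dirac equation at long wavelengths \cite{Bialynicki94,MlodinowBrun18}. With many particles there is a difficulty: distant cells of a QCA commute, while distant fermion modes anticommute.

Mlodinow and Brun showed that a natural family of constructions fails for this reason above one dimension \cite{MlodinowBrun20}. They then got around the obstacle by antisymmetrizing distinguishable particles, in two dimensions \cite{BrunMlodinow20} and in three \cite{MlodinowBrun21}. In their QCA empty space is a product state. The price is a cell of $2^{m\Nm}$ levels, where $m$ is the number of spinor components and $\Nm$ is the largest particle number. For the whole Fock space of an $N\times N$ lattice this is $16^{N^2}$.

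A second approach uses local fermion-to-qubit encodings \cite{BravyiKitaev02,Ball05,VC05}, whose vacuum is entangled. Farrelly and Short used them to embed any causal fermionic evolution in a QCA with a constant number of qubits per cell \cite{FarrellyShort14}. There is also a QCA formulation of QED in two and three dimensions \cite{Eon23}. In two dimensions, $m+1$ qubits per cell suffice for a translation-invariant encoding \cite{ChienKlassen22}, which means eight levels for the Dirac field. The average number of qubits per mode can be brought close to one \cite{ChenXu23}, but this uses a large unit cell in which the sites are no longer alike.

Less is known about what is necessary. Guaita proved that nearest-neighbor encodings of the even fermion algebra on a square lattice must be confined to a subspace, and that this subspace contains no product state \cite{Guaita25}. This does not say how much larger than the subspace the full space must be. Nor does it cover encodings of number-conserving operators alone, such as that of Ref.~\cite{BrunMlodinow20}. A recent separation between fermions and qubits in networks \cite{Kalarde26} assumes independent preparations, and is not a bound on cell size.

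In this paper we determine the smallest cell for both approaches. In general it has $2^m+1$ levels, one more than the fermions themselves have. With a product vacuum it must grow with $\Nm$, but only polynomially. The lower bounds allow any finite range and assume neither translation invariance nor a stabilizer structure.

\section{Fermions in a cellular automaton}

\subsection{Quantum walks}

The lattice is $\Lambda=\mathbb{Z}_N^d$ with $d\ge2$ and $N\ge3$, and its unit vectors are $e_j$. Distances are taken in the maximum norm, and $X^{+s}$ is the set of sites within distance $s$ of $X$. We set $\Delta x=\Delta t=\hbar=1$.

Let $Q,\Delta P_1,\ldots,\Delta P_d$ be anticommuting Hermitian $m\times m$ matrices that square to $I$. One can take $m=2$ for $d=2$ and $m=4$ for $d=3$. With $P_j^\pm=(I\pm\Delta P_j)/2$, and $S_j$ the shift by $e_j$, the walk of Refs.~\cite{BrunMlodinow20,MlodinowBrun21} is
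\begin{equation}
U=e^{i\theta Q}\,\Sigma_d\cdots\Sigma_1,\qquad
\Sigma_j=S_jP_j^++S_j^\dagger P_j^- .
\label{eq:walk}
\end{equation}

\subsection{Multiparticle walks}

A mode is a pair $\mu=(x,a)$ with $x\in\Lambda$ and $1\le a\le m$. Let $\mathcal{F}$ be the fermionic Fock space, with empty state $\ket\Omega$, and put $E_{\mu\nu}=a_\mu^\dagger a_\nu$. For one-particle operators, $\Gamma(U)$ applies $U$ to every particle and $d\Gamma(h)=\sum h_{\mu\nu}E_{\mu\nu}$. The map $d\Gamma$ preserves commutators. The evolution to be reproduced is
\begin{equation}
\hat U=\Gamma(U)\,W,\qquad W=\prod_x w_x ,
\end{equation}
where the $w_x$ are translates of any on-site, number-conserving unitary. The free theory has $W=I$.

We will use a circuit for $\hat U$. A {\it layer} is a product $\prod_x g_x$ of translates of one even unitary. In a {\it site layer}, $g_x$ acts on the modes at $x$. In a {\it bond layer}, it acts on the first $m/2$ modes at $x$ and the last $m/2$ modes at $x+e_j$. In both cases different gates act on disjoint modes.

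Since $Q$ exchanges the ranges of $P_j^\pm$, the operator $Q\Sigma_j$ swaps $\ket{x,v}$ with $\ket{x+e_j,Qv}$ for each $v$ in the range of $P_j^+$. Up to a change of coin basis, $\Gamma(Q\Sigma_j)$ is therefore a bond layer. It follows that $\hat U$ is a product of $d+1$ site layers and $d$ bond layers, one for each direction, all of which conserve particle number.

\subsection{Realizations}

Let $\mathcal{H}=(\mathbb{C}^q)^{\otimes\Lambda}$, with the ordinary tensor product. Let $J$ be an isometry from the states of $\mathcal{F}$ with at most $\Nm$ particles into $\mathcal{H}$. Its range is the physical subspace. We say that a fermionic operator $O$ is {\it localized in} $X$ if some operator $\tilde O$ on the cells of $X$ satisfies
\begin{equation}
\tilde OJ=JO,\qquad \tilde O^\dagger J=JO^\dagger .
\end{equation}
We call $\tilde O$ a representative of $O$. A {\it realization} of $\hat U$ consists of $J$ and a unitary $G$ on $\mathcal{H}$ with these properties:
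\begin{enumerate}
\item[(a)] $G$ has range $R$: if $A$ is supported in $X$, then $GAG^\dagger$ is supported in $X^{+R}$.
\item[(b)] $GJ=J\hat U$.
\item[(c)] Every number-conserving operator on the modes at $x$ is localized in $\{x\}^{+r}$.
\end{enumerate}
Condition (c) says that the number and spin of the particles at a site can be measured near that site. A realization has a {\it product vacuum} if, in addition:
\begin{enumerate}
\item[(d)] There is a cell state $\ket0$ such that, in the image of any occupation basis state, every cell farther than $r$ from all particles is in the state $\ket0$.
\end{enumerate}
The construction of Ref.~\cite{BrunMlodinow20} satisfies (a)--(d), with $r=0$, $R=1$ and $q=2^{m\Nm}$.

\subsection{The Dirac limit}

Every realization with $W=I$ gives the free Dirac field at long wavelengths. On the subspace where $S_j=e^{ik_j}$, the walk is $U_k=e^{i\theta Q}e^{ik_d\Delta P_d}\cdots e^{ik_1\Delta P_1}$. The Dirac Hamiltonian there is $H_k=-\theta Q-\sum_jk_j\Delta P_j$, with eigenvalues $\pm\sqrt{k^2+\theta^2}$. For Hermitian matrices, $\|e^{iA}e^{iB}-e^{i(A+B)}\|\le\|A\|\|B\|$. Hence $\|U_k-e^{-iH_k}\|\le\epsilon^2/2$ whenever $|\theta|+\sum_j|k_j|\le\epsilon$. For a normalized state $\psi$ of $n$ particles with such momenta, adding the errors over particles and time steps gives
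\begin{equation}
\|G^tJ\psi-Je^{-it\,d\Gamma(H)}\psi\|\le nt\epsilon^2/2 .
\end{equation}
When $J$ is defined on all of $\mathcal{F}$, the operators $Ja_\mu J^\dagger$ obey the canonical anticommutation relations on the physical subspace, which then also contains the Dirac sea.

\subsection{Statement of results}

Throughout, $\rho=r+R+1$ and $\ell=4\rho+3$.

{\bf Result 1.} Let $b\ge4$ be an integer with
\begin{equation}
\left(1+\frac{b-2}{2^m}\right)^{b^{d-1}-1}\ge4^{m+d}.
\label{eq:b}
\end{equation}
For every multiple $N\ge3b$ of $b$, there is a realization on all of $\mathcal{F}$ with
\begin{equation}
q=2^m+1,\qquad r=2b,\qquad R=3b(2d+1).
\end{equation}
The local rule of $G$ does not depend on $N$, and both $G$ and $J$ commute with all lattice translations. Every even operator on a cube $X$ is localized in $X^{+2b}$.

Equation~(\ref{eq:b}) holds for all large $b$. The choice $b=8$ works for $d=m=2$, since $(5/2)^7>256$. It also works for $d=3$, $m=4$, since $(11/8)^{63}>2^{21}$.

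{\bf Result 2.} In any realization, if $L\le N$ and $mL^d\le\Nm$, then
\begin{equation}
\min(L+2r,N)^d\ln q\ \ge\ mL^d\ln2+\frac{\lfloor L/\ell\rfloor^d}{32}.
\label{eq:entropy}
\end{equation}
In particular, a realization on all of $\mathcal{F}$ with $N\ge\ell$ has $q\ge2^m+1$.

{\bf Result 3.} There is a translation-invariant realization with a product vacuum, $r=0$, $R=1$ and $q=(\Nm+1)^m$. For even $N$ there is also one with a rule of period two, $r=0$, $R=2$ and $q=\binom{\Nm+m}{m}$.

{\bf Result 4.} In any realization with a product vacuum, if $n\le\Nm$ and $n<\lfloor N/\ell\rfloor^d$, then
\begin{equation}
q^{(2r+1)^d}\ge\binom{n+m}{m}.
\label{eq:productbound}
\end{equation}

\section{The QCA with one extra level}
\label{sec:five}

To prove Result 1 we group the sites into blocks. The extra level gives a large block enough room for a few auxiliary modes, and also for a mark that tells a uniform rule where the block lies. Auxiliary Majorana pairs come from Refs.~\cite{Ball05,VC05}, the projection onto fixed local parity from Ref.~\cite{Kitaev06}, and the sharing of ancillas among many modes from Ref.~\cite{ChenXu23}. Markers are a standard device in symbolic dynamics \cite{Hedlund69}.

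\subsection{Blocks and links}
\label{sec:blocks}

The block at $x$ is the cube $x+\{0,\ldots,b-1\}^d$. Besides its $mb^d$ matter modes, we give it $2d$ auxiliary modes $c_{x,j}$ and $c'_{x,j}$. Its Fock space $\mathcal{K}$ has dimension $2^{mb^d+2d}$.

Consider any family of $M$ disjoint blocks. If it contains the blocks at $x$ and $y=x+be_j$, we call this pair a {\it link} and define
\begin{equation}
u=(c_{x,j}^\dagger-c_{x,j})(c_{y,j}^{\prime\dagger}+c'_{y,j}).
\end{equation}
Link operators are Hermitian and square to $I$. They commute with each other and with all matter operators. Each one flips the parities of its two blocks.

Order the blocks, and identify their joint Fock space with $\mathcal{K}^{\otimes M}$ by
\begin{equation}
\iota:\ f_1\cdots f_M\ket\Omega\mapsto f_1\ket\Omega\otimes\cdots\otimes f_M\ket\Omega ,
\label{eq:iota}
\end{equation}
where $f_i$ is a product of creation operators of block $i$. An even operator on block $i$ commutes with the other $f$'s, so it becomes an operator on factor $i$ alone. Call an operator {\it block-even} if it commutes with the parity of every block. It is then a sum of products of even operators on single blocks. Its image under $\iota$ acts only on the blocks involved, and does not depend on the ordering.

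Now fix a layer. To each block we assign the product of the gates inside it, which is block-even. For each link, let $g$ be the product of the gates that join its two blocks. Write $g=g_0+g_1$, where $g_0$ is even on both blocks and $g_1$ is odd on both. To the link we assign the block-even operator
\begin{equation}
\hat g=g_0+ug_1 .
\label{eq:dressed}
\end{equation}
Where $u=1$ this is $g$. Where $u=-1$ it is $g$ conjugated by the matter parity of one block. So $\hat g$ is unitary.

The operators assigned to different blocks and links are built from the $u$'s and from even operators on disjoint sets of matter modes. They therefore all commute, and so do their images on $\mathcal{K}^{\otimes M}$.

\subsection{Writing a block on the lattice}

Label the basis of a cell by $p=2^m$ ordinary letters and one star. A {\it row} of a block is a line of $b$ sites parallel to $e_1$. Consider the patterns on the block at $x$ in which:
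\begin{enumerate}
\item the row through $x$ has stars at $x+e_1$ and $x+2e_1$, and nowhere else;
\item every other row has at most one star, and none at either end.
\end{enumerate}
Their number is
\begin{equation}
p^{b-2}\left[p^b+(b-2)p^{b-1}\right]^{b^{d-1}-1},
\end{equation}
which is at least $\dim\mathcal{K}$ by Eq.~(\ref{eq:b}). Choose $\dim\mathcal{K}$ of them as {\it codewords}, and identify them with the occupation basis of $\mathcal{K}$. The same dictionary is used at every $x$.

In an arbitrary configuration of letters on $\Lambda$, call $x$ {\it marked} if $x+e_1$ and $x+2e_1$ both hold stars. Call $x$ {\it active} if the block at $x$ holds a codeword and no other marked site lies at distance less than $b$ from $x$. Active sites are marked, so their blocks are disjoint.

Replacing the codeword in an active block by another does not change the set of active sites. Indeed, no row of a codeword ends in a star, so a pair of stars adjacent along $e_1$ that meets the block lies inside it. There is exactly one such pair, at a fixed position, so the set of marks is unchanged. Marks at distance at least $b$ from all others have disjoint blocks, so the contents of the other such blocks are unchanged too.

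The configurations thus fall into classes, each specified by its active sites and by the letters outside their blocks. A class with $M$ active sites spans a copy of $\mathcal{K}^{\otimes M}$, and $\mathcal{H}$ is the direct sum of these copies.

\subsection{The evolution rule}

For a given layer, define gates on $\mathcal{H}$ for {\it every} site $x$. The first applies the block operator of Sec.~\ref{sec:blocks} to the block at $x$, if $x$ is active. For a bond layer in direction $j$, a second applies the operator (\ref{eq:dressed}) to the blocks at $x$ and $x+be_j$, if both sites are active. When its condition fails, a gate acts as the identity.

Each gate preserves every class and is unitary on its span. Within a class the gates commute, so they commute on all of $\mathcal{H}$. A gate at $x$, including its condition, involves only the cube $x+\{-b+1,\ldots,2b+1\}^d$, of diameter $3b$. The product of all the gates is therefore a translation-invariant unitary of range $3b$. We define $G$ as the product of these unitaries over the $2d+1$ layers of $\hat U$. This gives (a).

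\subsection{The physical subspace}

Tile $\Lambda$ by the $M=(N/b)^d$ blocks at the sites $v+b\mathbb{Z}^d$, for an offset $v\in\mathbb{Z}_b^d$. Let $V$ adjoin empty auxiliary modes to a state of $\mathcal{F}$ and then apply $\prod_{\rm links}(I+u)/\sqrt2$. Any nonempty product of distinct link operators changes the auxiliary occupations, so $V^\dagger V=I$. Also $uV=V$ for every link, and hence $\hat gV=Vg$.

The map $\iota V$ would reproduce the dynamics, but it depends on the ordering of the blocks. We remove this dependence by projecting onto states with at most one odd block.

Let $\Pi_S$ be the total parity of a set $S$ of blocks. If $S$ is neither empty nor everything, some link joins it to its complement. That link's operator anticommutes with $\Pi_S$, so $V^\dagger\Pi_SV=V^\dagger u\Pi_SuV=-V^\dagger\Pi_SV=0$. Let $P_s$ project onto the list of block parities $s\in\{0,1\}^M$. Expanding $P_s$ in the $\Pi_S$ gives
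\begin{equation}
V^\dagger P_sV=2^{-M}\left(I+(-1)^{|s|}\Pi\right),
\end{equation}
where $|s|$ counts the odd blocks and $\Pi$ is the parity on $\mathcal{F}$. Consequently
\begin{equation}
D=2^{(M-1)/2}\Bigl(P_0+M^{-1/2}\sum_{|s|=1}P_s\Bigr)
\end{equation}
satisfies $V^\dagger D^2V=(I+\Pi)/2+(I-\Pi)/2=I$.

Thus $J_v=\iota DV$ is an isometry. We regard it as a map into the class in which all $M$ blocks are active. Every gate of a layer lies inside a block or joins two linked blocks, and $D$ commutes with block-even operators. Hence $GJ_v=J_v\hat U$.

On the range of $D$, at most one factor $f_i$ in Eq.~(\ref{eq:iota}) is odd, so reordering the blocks produces no sign. Writing $T_t$ for translation by $t$ on either space, we get $T_tJ_v=J_{v+t}T_t$. Different offsets have different marks, so the ranges of the $J_v$ are orthogonal. Therefore
\begin{equation}
J=b^{-d/2}\sum_vJ_v
\label{eq:J}
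\end{equation}
is an isometry that satisfies (b) and commutes with translations.

\subsection{Local observables}

Let $O$ be an even monomial in the matter operators of a cube $X$, and fix $v$. The blocks that meet $X$ are connected by links, and $O$ is odd on an even number of them. Pair those up, and multiply $O$ by the link operators along paths that join the pairs through these blocks. The result $O_v$ is block-even, with $O_vV=VO$ and $O_v^\dagger V=VO^\dagger$.

Let $\tilde O_v$ act as $O_v$ when these blocks are all active, and as zero otherwise. It is supported in $X^{+2b}$, and it and its adjoint annihilate the range of $J_{v'}$ for $v'\ne v$. So $\sum_v\tilde O_v$ represents $O$. By linearity this gives (c) and completes the proof of Result 1.

\section{A no-go theorem for smaller cells}

We now prove Result 2. We will find a local operator that is traceless on $\mathcal{H}$ but has a positive average over physical states. Each region that supports such an operator must leave part of its capacity unused.

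\subsection{Local hopping}
\label{sec:hopping}

Four observations hold in any realization.
\begin{enumerate}
\item The operators localized in $X$ form an algebra closed under adjoints. If $O$ is localized in $X$, then $\hat UO\hat U^\dagger$ is localized in $X^{+R}$, with representative $G\tilde OG^\dagger$.

\item A Hermitian $O$ localized in $X$, with $\|O\|\le1$, has a Hermitian representative on $X$ of norm at most 1. To get it, take the Hermitian part of any representative and apply $f(t)=\max(-1,\min(t,1))$. Then $f(\tilde O)J=Jf(O)=JO$.

\item If two occupation basis states differ on $X$, the reduced states of their images on $X^{+r}$ have orthogonal supports. The supports lie in different eigenspaces of a Hermitian representative of some $E_{\mu\mu}$.

\item Let $\gamma$ be a self-avoiding path from $y$ to $z\ne y$, with steps $\pm2e_j$. Then $E_{\mu\nu}$ is localized in $\gamma^{+\rho}$ for all modes $\mu$ at $y$ and $\nu$ at $z$.
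\end{enumerate}

The last needs proof. For $\varepsilon\in\{\pm1\}^d$, the part of $U$ that takes $x$ to $x+\varepsilon$ is $e^{i\theta Q}P_d^{\varepsilon_d}\cdots P_1^{\varepsilon_1}$. It is nonzero, because $P_i^\pm P_j^{\varepsilon_j}P_i^\pm=P_i^\pm/2$ for $i\ne j$.

Suppose first that $z=y+2e_j$. Choose $x$ with both $y-x$ and $z-x$ in $\{\pm1\}^d$. There is then a rank-one operator $o$ on the coin space at $x$ such that $h=UoU^\dagger$ has $h_{\mu\nu}\ne0$ for some $\mu$ at $y$ and $\nu$ at $z$. The operator $W^\dagger d\Gamma(o)W$ is on-site and conserves number, and conjugating it by $\hat U$ gives $d\Gamma(h)$. So $d\Gamma(h)$ is localized in $\{x\}^{+(r+R)}$. Now
\begin{eqnarray}
K\equiv[E_{\mu\mu},[d\Gamma(h),E_{\nu\nu}]]&=&h_{\mu\nu}E_{\mu\nu}+h_{\nu\mu}E_{\nu\mu},\nonumber\\
K+[E_{\mu\mu},K]&=&2h_{\mu\nu}E_{\mu\nu}.
\end{eqnarray}
Thus $E_{\mu\nu}$ is localized in $\{y,z\}^{+\rho}$. Commutators with on-site operators give all other pairs of modes at $y$ and $z$. Longer paths follow from $[E_{\mu\kappa},E_{\kappa\nu}]=E_{\mu\nu}$ for $\mu\ne\nu$.

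\subsection{A traceless operator}

Put $s=2\rho+2$, and take the sites $x=se_1$, $y=0$ and $z=se_2$. We use only the first mode at each, and label it by its site. Join $x$ to $y$ and $y$ to $z$ by straight paths. Join $x$ to $z$ along the other two sides of the square, through $x+z$. Let $A$, $B$ and $C$ be Hermitian representatives, of norm at most 1, of
\begin{equation}
E_{xy}+E_{yx},\quad E_{yz}+E_{zy},\quad i(E_{xz}-E_{zx}),
\end{equation}
supported within distance $\rho$ of these three paths. All three lie in a cube $X$ of side $s+2\rho+1=\ell$, which fits in $\Lambda$ if $N\ge\ell$.

The supports of $A$ and $B$ meet only inside $Y=\{y\}^{+\rho}$. Write $A=\sum_iA_i\otimes A'_i$ and $B=\sum_jB'_j\otimes B_j$, with the primed factors on $Y$. The $A_i$ and the $B_j$ act on disjoint sets of cells, so
\begin{equation}
[A,B]=\sum_{i,j}A_i\otimes[A'_i,B'_j]\otimes B_j .
\end{equation}
The partial trace of this over $Y$ is zero. The support of $C$ does not meet $Y$; this is where we use $d\ge2$. Hence $O=iC[A,B]$ satisfies
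\begin{equation}
\tr\,O=0,\qquad\|O\|\le2 .
\label{eq:traceless}
\end{equation}
On the other hand, $[A,B]$ represents $E_{xz}-E_{zx}$, and so
\begin{equation}
OJ=-J(E_{xz}-E_{zx})^2=J(E_{xx}-E_{zz})^2 .
\label{eq:witness}
\end{equation}
The same construction works in every cube of side $\ell$.

\subsection{Counting states}

Let $Z$ be a cube of side $L$. Let $\sigma$ be the image under $J$ of the uniform mixture of all $2^{mL^d}$ occupation basis states that are empty outside $Z$. By observation 3, the von Neumann entropy of its reduced state on $Z^{+r}$ obeys
\begin{equation}
S(\sigma_{Z^{+r}})\ge mL^d\ln2 .
\label{eq:Slower}
\end{equation}

There are $\lfloor L/\ell\rfloor^d$ disjoint cubes $X$ of side $\ell$ in $Z$. In each, Eq.~(\ref{eq:witness}) gives $\tr(\sigma_XO)=1/2$. If $\tau_X$ is the maximally mixed state of the cells in $X$, Eq.~(\ref{eq:traceless}) then gives $\|\sigma_X-\tau_X\|_1\ge1/4$. Pinsker's inequality for the relative entropy, $S(\sigma\|\tau)\ge\frac12\|\sigma-\tau\|_1^2$, yields
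\begin{equation}
S(\sigma_X)\le\ell^d\ln q-\frac1{32}.
\end{equation}
Every other cell of $Z^{+r}$ has entropy at most $\ln q$. Subadditivity and Eq.~(\ref{eq:Slower}) now give Eq.~(\ref{eq:entropy}). Setting $L=N$ completes the proof of Result 2.

The obstruction does not require a finite density of particles. Since $(L+2r)^d-L^d=O(L^{d-1})$, Eq.~(\ref{eq:entropy}) fails for $q\le2^m$ at some $L$ that depends only on $m$, $d$, $r$ and $R$. Such cells therefore fail at a fixed particle number, however large the lattice.

The proof used only (c) and observations 2--4, together with the algebra property in observation 1. It is unchanged if the cells differ in size. It thus applies to any encoding of $\mathcal{F}$ in qubits in which on-site and nearest-neighbor bilinears $E_{\mu\nu}$ are localized within distance $\rho$ of their sites. Every such encoding needs at least
\begin{equation}
\frac{1}{32\ln2}\left\lfloor\frac{N}{4\rho+3}\right\rfloor^d
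\end{equation}
ancilla qubits. A fixed tiling by the blocks of Sec.~\ref{sec:five}, with one qubit per mode and no stars, uses $2d(N/b)^d$ ancillas and has $\rho\le b$. So the scaling $(N/\rho)^d$ is optimal.

\section{QCAs with a product vacuum}

\subsection{One label register per mode}

We turn to Result 3. The QCA of Ref.~\cite{BrunMlodinow20} gives each mode one qubit for each particle type. In an antisymmetric state a mode never holds two particles, so it is enough to record which type is present, if any. Antisymmetric labels have been used to imitate fermions with photons \cite{Matthews13}, and states of the form below appear in the study of qudit circuits in Ref.~\cite{Marvian21}.

Give each mode a register with basis $\ket0,\ket1,\ldots,\ket{\Nm}$. For a set $Z$ of modes and a set of nonzero labels $T=\{t_1<\cdots<t_k\}$, define an isometry on the $k$-particle states of $Z$ by
\begin{equation}
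J_{Z,T}\,a_{\mu_1}^\dagger\cdots a_{\mu_k}^\dagger\ket\Omega
=\sum_{\pi\in S_k}\frac{{\rm sgn}\,\pi}{\sqrt{k!}}\bigotimes_{i=1}^k\ket{t_{\pi(i)}}_{\mu_i},
\end{equation}
with the other registers of $Z$ in $\ket0$. Different sets $T$ give orthogonal ranges. Let $J$ act on $k$-particle states in this way, with $Z$ the set of all modes and $T=\{1,\ldots,k\}$.

Let $f$ and $f'$ be products of $j$ and $k-j$ creation operators on disjoint sets $Z$ and $Z'$. Grouping the permutations by the labels they place in $Z$ gives
\begin{eqnarray}
J_{Z\cup Z',T}\,ff'\ket\Omega&=&\binom kj^{-1/2}\sum_{T'}\pm J_{Z,T'}f\ket\Omega\nonumber\\
&&\otimes\,J_{Z',T\setminus T'}f'\ket\Omega .
\label{eq:laplace}
\end{eqnarray}
The sum is over $j$-element subsets of $T$, and the signs depend only on $T$ and $T'$.

For a number-conserving operator $g$ on $Z$, let $\tilde g$ act as $J_{Z,T}\,g\,J_{Z,T}^\dagger$ on the range of each $J_{Z,T}$, and as the identity on the complement of these ranges. By Eq.~(\ref{eq:laplace}), $\tilde g$ represents $g$. It is unitary if $g$ is. Replace every gate of $\hat U$ in this way. Each layer becomes a tensor product of translates on disjoint registers, and each direction has only one bond layer. We obtain a translation-invariant realization with $r=0$, $R=1$ and $q=(\Nm+1)^m$, and (d) holds by construction.

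The cell can be trimmed further. Let $\mathcal{H}_x$ be the sum over $T$ of the ranges of $J_{Z,T}$, with $Z$ the modes at $x$. Then
\begin{equation}
\dim\mathcal{H}_x=\sum_k\binom mk\binom{\Nm}{k}=\binom{\Nm+m}{m}.
\end{equation}
By Eq.~(\ref{eq:laplace}), the range of $J$ lies in $\bigotimes_x\mathcal{H}_x$. The site gates preserve this space. So do the bond gates, by the same equation, if we define them with $Z$ equal to all the modes of both sites. Neighboring bond gates now overlap, so we apply those with even $x_j$ first and those with odd $x_j$ second. This gives $R=2$ and period two, and proves Result 3.

\subsection{Exchanging particles}

To prove Result 4, we show that every realization with a product vacuum contains antisymmetric labels. We exchange particles at a junction of three paths, as Levin and Wen do to define statistics \cite{LevinWen03}.

Put $s=2\rho$. Consider the sites of the cube $[0,2s\lfloor N/\ell\rfloor)^d$ whose coordinates are all odd multiples of $s$. Choose $n+1$ of them, $x_0,\ldots,x_n$, and let $z=0$. Define a path $\gamma_i$ from $x_i$ to $z$ as follows: lower the first coordinate by $s$, then lower the others to zero, then lower the first to zero.

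The first leg stays at distance at least $s$ from every other $x_j$. So does the rest of the path, on which some coordinate is always a multiple of $2s$. Since $s>\rho+r$, the tube $\gamma_i^{+\rho}$ does not meet $\{x_j\}^{+r}$ for $j\ne i$.

Let $\mathcal{B}_y$ be the Hilbert space of the cells in $\{y\}^{+r}$, of dimension $q^{(2r+1)^d}$. For distinct $y_1,\ldots,y_n$ among $z,x_0,\ldots,x_n$, condition (d) gives
\begin{equation}
Ja_{y_1,1}^\dagger\cdots a_{y_n,1}^\dagger\ket\Omega=\Phi(y_1,\ldots,y_n)\otimes\ket{0\cdots0},
\end{equation}
with $\Phi(y_1,\ldots,y_n)\in\mathcal{B}_{y_1}\otimes\cdots\otimes\mathcal{B}_{y_n}$. We list the factors in the order of the arguments. If $F$ swaps the first two factors, anticommutation says that
\begin{equation}
\Phi(y_2,y_1,\ldots)=-F\,\Phi(y_1,y_2,\ldots).
\label{eq:anti}
\end{equation}

By Sec.~\ref{sec:hopping}, the hop $a_{z,1}^\dagger a_{x_i,1}+a_{x_i,1}^\dagger a_{z,1}$ has a Hermitian representative $H_i$ on $\gamma_i^{+\rho}$ of norm at most 1. Let $\xi_i$ and $\zeta_i$ embed $\mathcal{B}_{x_i}$ and $\mathcal{B}_z$, respectively, in the space of this tube by putting its other cells in $\ket0$. Define the contraction
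\begin{equation}
M_i=\zeta_i^\dagger H_i\xi_i:\ \mathcal{B}_{x_i}\to\mathcal{B}_z .
\end{equation}
Suppose that all particles but one sit at sites $x_j$ with $j\ne i$. Then $M_i$, acting on the factor of the remaining particle, changes its argument in $\Phi$ from $x_i$ to $z$. Likewise $M_i^\dagger$ changes it from $z$ to $x_i$.

Write $\Phi=\Phi(x_1,\ldots,x_n)$, and set
\begin{equation}
\Psi=(M_1\otimes\cdots\otimes M_n)\Phi\in\mathcal{B}_z^{\otimes n}.
\end{equation}
A trip to $z$ and back changes nothing, so $M_i^\dagger M_i$ on factor $i$ fixes $\Phi$. Hence $(M_1^\dagger\otimes\cdots\otimes M_n^\dagger)\Psi=\Phi$. It follows that $\Psi$ is a unit vector, with the same Schmidt ranks as $\Phi$.

Now move the first particle from $x_1$ to $x_0$, the second from $x_2$ to $x_1$, and the first from $x_0$ to $x_2$, each time by way of $z$. By Eq.~(\ref{eq:anti}),
\begin{equation}
(M_2^\dagger M_0M_0^\dagger M_1\otimes M_1^\dagger M_2)\,\Phi=-F\Phi .
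\end{equation}
Apply $M_2\otimes M_1\otimes M_3\otimes\cdots\otimes M_n$ to both sides. With $Y_i=M_iM_i^\dagger$, this gives
\begin{equation}
(Y_2Y_0\otimes Y_1)\,\Psi=-F\Psi .
\end{equation}
The right side has norm 1, so none of the three contractions on the left reduces the norm. An operator $0\le Y\le I$ fixes every vector whose norm it preserves. The left side is therefore $\Psi$, and $F\Psi=-\Psi$. The same holds for any pair of factors, so $\Psi$ is totally antisymmetric.

\subsection{Counting states}

A nonzero antisymmetric tensor with $n$ factors has Schmidt rank at least $\binom nk$ between $k$ factors and the rest. To see this, choose $n$ basis indices, forming a set $T$, on which its component is nonzero. Take the submatrix with rows $T'$ and columns $T\setminus T''$, where $T'$ and $T''$ run over the $k$-element subsets of $T$. An entry has a repeated index, and so vanishes, unless $T'=T''$. The diagonal entries are nonzero.

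Now let $A=\{a_1,\ldots,a_k\}$ be a set of $k\le n$ coin states. Starting from particles at $x_1,\ldots,x_n$, hop particle $i$ into the mode $(z,a_i)$ for $i=1,\ldots,k$. This operation has a representative on the first $k$ tubes, and its adjoint undoes it. These tubes avoid the neighborhoods of $x_{k+1},\ldots,x_n$, so the Schmidt rank between those neighborhoods and all other cells is unchanged. By (d), the other cells outside $\{z\}^{+r}$ end in $\ket0$. The final reduced state on $\mathcal{B}_z$ therefore has rank at least $\binom nk$.

By observation 3, different sets $A$ give orthogonal supports in $\mathcal{B}_z$. Hence
\begin{equation}
\dim\mathcal{B}_z\ge\sum_k\binom mk\binom nk=\binom{n+m}{m},
\end{equation}
which is Result 4.

For $r=0$ and a large enough lattice, the trimmed cell of Result 3 is thus exactly minimal. The translation-invariant cell is larger by a factor of at most $m!$, or one qubit in two dimensions. For the whole Fock space, with $r=0$ and $R$ fixed, Results 3 and 4 show that the smallest $q$ grows as $N^{dm}$. In two dimensions this replaces $16^{N^2}$ by a number of order $N^4$.

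\section{Discussion and Future Work}

We have shown that the multiparticle Dirac walk fits in a translation-invariant QCA with five levels per cell in two dimensions and seventeen in three, and in no smaller cell. Cells made only of qubits need at least eight and thirty-two levels. We have also shown that the cells of Ref.~\cite{BrunMlodinow20} had to grow, because of its product vacuum, although a logarithmic number of qubits is enough.

These minima refer to exact realizations on the lattice of the walk, with local readout as in (c). We make no claim about automata that agree with the walk only at long wavelengths. Because the realizations are exact, they also inherit the walk's fermion doubling and the problems of its Dirac sea \cite{GuptaShort25,GuptaShort26}. The construction of Sec.~\ref{sec:five} applies unchanged to any other product of even layers, including ones that do not conserve particle number.

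The five-level rule has a large range, for which our bound is $R=120$, and we have not tried to reduce it. The smallest cell for a nearest-neighbor rule remains open. The physical states also contain a grid of marks. No fermionic observable detects this grid, but Eq.~(\ref{eq:J}) restores translation symmetry only by superposing its positions. It would be interesting to know whether $2^m+1$ levels suffice without such long-range order, and how the count changes when the fermions are coupled to a dynamical gauge field.

\end{document}
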